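\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}

\title{Bernstein--von Mises theorem under arbitrary convex constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study posterior distributions for concave log-likelihoods when the support of the prior is an arbitrary convex set, which may miss the true parameter. We first prove an approximation in total variation that holds for every log-concave prior. We then show that twice epi-differentiability of the constraint, which Brunel expected to be sufficient for a limit theorem, is necessary at scale $n^{-1/2}$ but not sufficient. Our main result is that, with no assumption on the boundary, the posterior at that scale is nevertheless asymptotically Gaussian for almost every misspecification.
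\end{abstract}

\section{Introduction}

\subsection{Framework}

Let $X_1,X_2,\ldots$ be i.i.d.\ random variables in a measurable space $E$, and let $\Theta_0\subseteq\R^d$ be open and convex. Let $\phi:E\times\Theta_0\to\R$ be convex in its second argument, with $\phi(X_1,\theta)$ integrable for each $\theta$. The main example is the negative log-density of a model $(P_\theta)_{\theta\in\Theta_0}$, with $X_1\sim P_{\bar\theta}$, but any convex loss is allowed. Put
$$\Phi(\theta)=\E[\phi(X_1,\theta)],\qquad \Phi_n(\theta)=\frac1n\sum_{i=1}^n\phi(X_i,\theta).$$
Let $\Theta\subseteq\Theta_0$ be a closed convex subset of $\R^d$ with non-empty interior. The next two assumptions are in force throughout.

\begin{assumption}\label{ass:hess}
The function $\Phi$ attains its minimum over $\Theta$ at a point $\theta^*$. It is twice continuously differentiable near $\theta^*$, and $S=\nabla^2\Phi(\theta^*)$ is positive definite.
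\end{assumption}

\begin{assumption}\label{ass:L2}
For all $\theta$ near $\theta^*$, the variable $\phi(X_1,\theta)-\phi(X_1,\theta^*)$ is square integrable.
\end{assumption}

Write $u=\nabla\Phi(\theta^*)$, so that $u^\top(\theta-\theta^*)\geq0$ on $\Theta$. As in \cite{B26}, the model is called \emph{misspecified} when $u\neq0$. By Lemma~\ref{lem:LAN}, $\phi(X_i,\cdot)$ almost surely has a gradient $U_i$ at $\theta^*$, which is square integrable with mean $u$. Hence
$$Y_n=\frac1{\sqrt n}\sum_{i=1}^n(U_i-u)$$
converges in distribution to a centered Gaussian vector $Y$.

The prior, possibly improper, has density $\rho e^{-V}$. Here $V:\R^d\to\R\cup\{\infty\}$ is convex and lower semicontinuous, and the closure of its domain is $\Theta$. The function $\rho:\Theta\to\R_+$ is bounded and measurable, and it is continuous and positive at $\theta^*$. We allow $V(\theta^*)=\infty$. The posterior $\Pi_n$ has density proportional to $\rho e^{-n\Phi_n-V}$; it is defined arbitrarily if this function is not integrable. We denote by $Q_n$ the law of $\sqrt n(\theta-\theta^*)$ under $\Pi_n$.

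Section~\ref{sec:general} treats general log-concave priors. Section~\ref{sec:fixed} studies the existence of a limit for a given pair $(\theta^*,u)$, and Section~\ref{sec:generic} proves the Gaussian limit for almost every pair. The appendix contains three intermediate lemmas and a discussion of Assumption~\ref{ass:L2}.

\subsection{Related work and contributions}

For the classical Bernstein--von Mises theorem, see \cite{vdV}, and see \cite{KvdV} for misspecified models with an interior minimizer. Bochkina and Green \cite{BG} obtained truncated Gaussian and Gamma limits on the boundary of an orthant. Orthants are also the setting of recent work on posterior sampling \cite{WCC} and on constrained estimators \cite{LBS}. The use of convexity in place of smoothness goes back at least to \cite{Pol,Nie,HP}, and it is developed for constrained $M$-estimators in \cite{B25}.

The closest work is Brunel's \cite{B26}. It assumes a prior density that is positive and differentiable at $\theta^*$. In the misspecified case, it also assumes that $\Theta$ is defined by finitely many twice differentiable convex inequalities. It leaves two questions open: the case of priors that vanish at $\theta^*$, and whether twice epi-differentiability of the indicator of $\Theta$ is enough for a limit theorem. We prove the following.
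\begin{itemize}
\item For every $\Theta$ and every log-concave prior, $\Pi_n$ is close in total variation to the posterior of an explicit Gaussian shift experiment (Theorem~\ref{thm:general}).
\item An explicit limit in total variation always exists along subsequences. It exists along the whole sequence for every semialgebraic $\Theta$, as well as for smooth constraints (Theorem~\ref{thm:scaling}).
\item Twice epi-differentiability is necessary for the convergence of $Q_n$. It guarantees convergence exactly when the domain of the second epi-derivative has dimension $0$, $d-1$ or $d$ (Theorems~\ref{thm:epi} and~\ref{thm:counter}). So the second question has a negative answer.
\item For every $\Theta$, the posterior law of $\sqrt n(\theta-\hat\theta_n)$, where $\hat\theta_n$ is the constrained maximum likelihood estimator, has a Gaussian limit whenever $\theta^*-u$ avoids a Lebesgue null set (Theorem~\ref{thm:main}). In an exponential family, this covers almost every true parameter.
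\end{itemize}

The last result rests on a form of Laplace's method that holds for an arbitrary strongly convex potential at almost every tilt (Theorem~\ref{thm:laplace}), which we believe is new. The barycenters of the measures in that theorem are known to approach the proximal point; see \cite{MPV} for rates. Our proof borrows two ideas from geometry. One is to cover by symmetrized sections of a convex function, which are analogues of Macbeath regions \cite{ELR}; compare \cite{CG} for ordinary sections under a doubling condition. The other, familiar from tangent measures \cite{Pre}, is that most points of a blow-up at a typical point are themselves typical.

Assumption~\ref{ass:L2} is mentioned in \cite{B26} as a sufficient condition, but the theorems there are stated under the weaker condition $\E\|U_1\|^2<\infty$. Appendix~\ref{app:moment} shows that this weaker condition does not suffice, even in a well-specified model.

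\subsection{Notation}

We write $B(x,r)$ for a closed Euclidean ball, $|A|$ for Lebesgue measure, and $\|x\|_S^2=x^\top Sx$. The Euclidean projection onto $\Theta$ is $\pi_\Theta$. The indicator $\delta_A$ equals $0$ on $A$ and $\infty$ elsewhere, and $f^*$ is the Legendre transform of $f$. The total variation and bounded Lipschitz distances are $\TV$ and $\BL$; the latter metrizes weak convergence. Convergence in distribution of random probability measures refers to the weak topology.

Let $\cC$ be the class of lower semicontinuous convex functions $f:\R^d\to[0,\infty]$ with $f(0)=0$. It is stable under $f\mapsto f^*$. A sequence $(f_k)$ \emph{epi-converges} to $f$ if $\liminf f_k(x_k)\geq f(x)$ whenever $x_k\to x$, and if each $x$ has a sequence $x_k\to x$ with $f_k(x_k)\to f(x)$. Closed sets converge when their indicators epi-converge, or equivalently when their distance functions converge pointwise. We use four standard facts about functions in $\cC$.
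\begin{enumerate}[(F1)]
\item Every sequence has an epi-convergent subsequence, with limit in $\cC$ \cite[Theorems 7.6, 7.17]{RW}.
\item Suppose $\dom f$ has non-empty interior. Then epi-convergence to $f$ is equivalent to uniform convergence on compact sets that avoid the boundary of $\dom f$, and to pointwise convergence on a dense set \cite[Theorem 7.17]{RW}.
\item $f_k$ epi-converges to $f$ if and only if $f_k^*$ epi-converges to $f^*$ \cite[Theorem 11.34]{RW}.
\item If $\{f\leq1\}$ is compact with non-empty interior, John's theorem gives an invertible matrix $A$ and a point $x$ with $B(x,1)\subseteq\{f\circ A\leq1\}\subseteq B(0,2d)$. By convexity, $f(Az)\geq\|z\|/(2d)-1$ for all $z$.
\end{enumerate}

\section{General log-concave priors}\label{sec:general}

A prior that vanishes quickly at $\theta^*$ can push the posterior much farther than $n^{-1/2}$ from $\theta^*$. We therefore expand the likelihood around a minimizer $\theta_n$ of the deterministic function $n\Phi+V$. Define
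$$\tilde\theta_n=\theta_n-S^{-1}\left(\nabla\Phi(\theta_n)+Y_n/\sqrt n\right),$$
and let $R_n$ have density proportional to $\exp\left(-\frac n2\|\theta-\tilde\theta_n\|_S^2-V(\theta)\right)$.

\begin{theorem}\label{thm:general}
The point $\theta_n$ exists for large $n$ and tends to $\theta^*$. The posterior is proper with probability tending to one, and $\TV(\Pi_n,R_n)\to0$ in probability.
\end{theorem}

When $V=\delta_\Theta$, we have $\theta_n=\theta^*$, and $R_n$ is $\mathcal N_d(\tilde\theta_n,S^{-1}/n)$ conditioned on $\Theta$.

\begin{proof}
By Assumption~\ref{ass:hess} and convexity, $\Phi(\theta)-\Phi(\theta^*)\geq c\min(\|\theta-\theta^*\|^2,\|\theta-\theta^*\|)$ on $\Theta$, for some $c>0$. Since $V$ has an affine minorant, $n\Phi+V$ is coercive for large $n$, so $\theta_n$ exists. Comparing $\theta_n$ with a fixed $\theta'\in\dom V$ gives
$$c\limsup_n\min(\|\theta_n-\theta^*\|^2,\|\theta_n-\theta^*\|)\leq\Phi(\theta')-\Phi(\theta^*).$$
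Letting $\theta'\to\theta^*$ shows that $\theta_n\to\theta^*$.

Suppose first that $\rho=1$. Put $t=\sqrt n(\theta-\theta_n)$ and
\begin{align}
W_n(t)&=V(\theta_n+t/\sqrt n)-V(\theta_n)+\sqrt n\,\nabla\Phi(\theta_n)^\top t,\nonumber\\
G_n(t)&=n\left(\Phi_n(\theta_n+t/\sqrt n)-\Phi_n(\theta_n)\right)-\sqrt n\,\nabla\Phi(\theta_n)^\top t,\label{eq:G}\\
\tilde G_n(t)&=Y_n^\top t+\tfrac12\|t\|_S^2,\nonumber
\end{align}
with $\Phi_n=\infty$ outside $\Theta_0$. Under $\Pi_n$ and $R_n$, the densities of $t$ are proportional to $e^{-W_n-G_n}$ and $e^{-W_n-\tilde G_n}$ respectively. Optimality of $\theta_n$ means that $-n\nabla\Phi(\theta_n)$ is a subgradient of $V$ at $\theta_n$. Hence $W_n\in\cC$.

Fix $\varepsilon\in(0,1)$, choose $r$ with $P(\|Y_n\|>r)\leq\varepsilon$ for all $n$, and put $a=r+\|S\|+1$. Choose $R\geq1$ so large that
$$\tfrac12\lambda_{\min}(S)R^2-rR-1\geq R\qquad\text{and}\qquad e^a\int_R^\infty s^de^{-s}\diff s\leq\varepsilon.$$
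By Lemma~\ref{lem:LAN}, for large $n$ the following holds with probability at least $1-2\varepsilon$: $\|Y_n\|\leq r$, and $|G_n-\tilde G_n|\leq\varepsilon$ on $B(0,R)$. On this event, Lemma~\ref{lem:tail} applies to both $G_n$ and $\tilde G_n$. So both laws are proper and give mass at most $\varepsilon$ to the complement of $B(0,R)$. The ratio of their conditional densities on $B(0,R)$ lies in $[e^{-2\varepsilon},e^{2\varepsilon}]$. Therefore $\TV(\Pi_n,R_n)\leq2\varepsilon+e^{2\varepsilon}-1$.

This also shows that the posterior for $\rho=1$ concentrates at $\theta^*$. For a general $\rho$, the integral of $|\rho/\rho(\theta^*)-1|$ against that posterior thus tends to $0$ in probability. So reweighting by $\rho$ has a vanishing effect in total variation.
\end{proof}

\section{Case of a fixed misspecification}\label{sec:fixed}

From now on, $V=\delta_\Theta$. Through $\rho$, this covers all bounded prior densities on $\Theta$ that are continuous and positive at $\theta^*$. For $\tau>0$, define $D_\tau\in\cC$ by
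$$D_\tau(t)=\delta_\Theta(\theta^*+\tau t)+u^\top t/\tau .$$
The indicator $\delta_\Theta$ is \emph{twice epi-differentiable} at $\theta^*$ for $-u$ if $D_\tau$ epi-converges to some $D$ as $\tau\downarrow0$. In that case $\dom D\subseteq u^\perp$.

Let $\nu_n$ have density proportional to $\exp(-D_{1/\sqrt n}-\frac12\|\cdot\|_S^2)$, and let $\Lambda_n$ be its log-Laplace transform. For a probability measure $\nu$, write $\nu^y$ for the probability measure proportional to $e^{-y^\top t}\nu(\diff t)$. Theorem~\ref{thm:general} says that
\begin{equation}\label{eq:reduction}
\TV(Q_n,\nu_n^{Y_n})\to0\quad\text{in probability.}
\end{equation}

We call a sequence of invertible matrices $A_n$ a \emph{scaling} if
$$\sqrt nA_n\to M,\qquad nA_n^\top u\to w,\qquad A_n^{-1}(\Theta-\theta^*)\to K,$$
where $K$ has non-empty interior and $\{z\in K:w^\top z+\frac12\|Mz\|_S^2\leq1\}$ is bounded.

\begin{theorem}\label{thm:scaling}
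Let $(A_n)$ be a scaling. Then the total variation distance between the posterior law of $z=A_n^{-1}(\theta-\theta^*)$ and the law with density proportional to
\begin{equation}\label{eq:shape}
\exp\left(-w^\top z-Y_n^\top Mz-\tfrac12\|Mz\|_S^2\right)\mathbf 1_{z\in K}
\end{equation}
tends to $0$ in probability, and $\nu_n$ converges weakly. Moreover:
\begin{enumerate}[(i)]
\item For every $\Theta$, every subsequence has a further subsequence along which a scaling exists.
\item A scaling exists if $\Theta$ is semialgebraic or, more generally, definable in an o-minimal expansion of the real field.
\item A scaling exists if $\Theta=\{g_1\leq0,\ldots,g_p\leq0\}$, where the $g_j$ are convex, twice differentiable, and all negative at some point.
\end{enumerate}
\end{theorem}

Item (iii) recovers the situation of \cite[Theorem 4]{B26}. Item (ii) applies, for instance, at every point of a full-dimensional spectrahedron, a nuclear norm ball or an $\ell_p$ ball.

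\begin{proof}
Write $M_n=\sqrt nA_n$, $w_n=nA_n^\top u$ and $K_n=A_n^{-1}(\Theta-\theta^*)$. The functions
$$f_n(z)=w_n^\top z+\tfrac12\|M_nz\|_S^2+\delta_{K_n}(z)$$
belong to $\cC$ and epi-converge to the function $f$ built in the same way from $(w,M,K)$. Since $\{f\leq1\}$ is bounded, there is a sphere of some radius $R$ on which $f_n\geq1$ for large $n$. Hence $f_n(z)\geq\|z\|/R-1$. Also, $|y^\top M_nz|\leq y^\top S^{-1}y+f_n(z)/2$. By (F2) and dominated convergence, $e^{-f_n-y_n^\top M_n\cdot}\to e^{-f-y^\top M\cdot}$ in $L^1$ whenever $y_n\to y$. The first claim follows from \eqref{eq:reduction} and the tightness of $(Y_n)$. Taking $y_n=0$ shows that $\nu_n$ converges to the image under $M$ of the law proportional to $e^{-f}$.

(i) Choose $A_n$ by (F4), so that $B(x_n,1)\subseteq\{f_n\leq1\}\subseteq B(0,2d)$. On $B(x_n,1)$ we have $0\leq w_n^\top z\leq1$ and $\|M_nz\|_S^2\leq2$. Thus $x_n$, $w_n$ and $M_n$ are bounded, and they converge along a subsequence. By (F1), we may assume that $K_n$ converges too. The limit $K$ contains a unit ball, and $\{f<1\}\subseteq B(0,2d)$. By convexity, $\{f\leq1\}$ is bounded.

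(ii) Treat $n\geq1$ as a real variable. By definable choice \cite[Chapter 6]{vdD}, the matrices in (i) can be chosen as a definable function of $n$. A bounded definable function of $n$ has a limit at infinity, by the monotonicity theorem \cite[Chapter 3]{vdD}. Apply this to the entries of $M_n$ and $w_n$, and to $\dist(z,K_n)\leq\|z\|$ for each $z$.

(iii) Let $I$ be the set of active constraints and $u_j=\nabla g_j(\theta^*)$. Strict feasibility gives $z_0$ with $u_j^\top z_0<0$ for all $j\in I$. Hence $C=\{z:u_j^\top z\leq0,\ j\in I\}$ is the closed tangent cone, and $u^\top z\geq0$ on $C$. Let $L$ be the span of $C\cap u^\perp$ and $I_0=\{j\in I:u_j\perp L\}$. Following \cite{B26}, set $A_n(t+s)=t/\sqrt n+s/n$ for $(t,s)\in L\times L^\perp$. Then $M$ is the projection on $L$ and $w=u$.

Multiply $g_j(\theta^*+A_n\cdot)$ by $\sqrt n$ if $j\in I\setminus I_0$ and by $n$ if $j\in I_0$. These functions converge locally uniformly to the left-hand sides of
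$$u_j^\top t\leq0\quad(j\in I\setminus I_0),\qquad u_j^\top s+\tfrac12t^\top\nabla^2g_j(\theta^*)t\leq0\quad(j\in I_0).$$
All these convex inequalities are strict when $t=t_0$ is in the relative interior of $C\cap u^\perp$ and $s$ is a large multiple of the projection of $z_0$ on $L^\perp$. So $K_n$ converges to the set $K$ that they define, and $K$ has non-empty interior. Finally, a recession direction of $\{f\leq1\}$ satisfies $t=0$, $u^\top s\leq0$ and $u_j^\top s\leq0$ for $j\in I_0$. Then $t_0+\varepsilon s\in C\cap u^\perp$ for small $\varepsilon>0$, which forces $s=0$.
\end{proof}

We now describe what twice epi-differentiability does and does not give.

\begin{theorem}\label{thm:epi}
\begin{enumerate}[(i)]
\item $Q_n$ converges in distribution if and only if $\nu_n$ converges weakly to some $\nu$. In that case $\BL(Q_n,\nu^{Y_n})\to0$ in probability. Whether this happens depends only on $(\Theta,\theta^*,u)$.
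\item If $Q_n$ converges in distribution, then $\delta_\Theta$ is twice epi-differentiable at $\theta^*$ for $-u$.
\item The converse holds if $\dom D$ has dimension $0$, $d-1$ or $d$.
\end{enumerate}
When the dimension is $d-1$, write $\theta=\theta^*+x/\sqrt n+hu/(n\|u\|^2)$ with $x\in u^\perp$. The posterior law of $(x,h)$ is then at total variation distance $o_P(1)$ from the law with density proportional to $\exp(-h-Y_n^\top x-\frac12\|x\|_S^2)\mathbf 1_{h\geq D(x)}$.
\end{theorem}

\begin{proof}
Put $q_\tau=(D_\tau+\frac12\|\cdot\|_S^2)^*$. By Lemma~\ref{lem:laplace}, $0\leq q_\tau(y)\leq\frac12y^\top S^{-1}y$ and
\begin{equation}\label{eq:compare}
|\Lambda_n(y)-q_{1/\sqrt n}(y)|\leq1+d\log(2+y^\top S^{-1}y).
\end{equation}

(i) By \eqref{eq:compare}, each exponential moment of $\nu_n$ is bounded in $n$. So $(\nu_n)$ is tight. If $\nu_n\to\nu$ along a subsequence, then $\Lambda_n$ converges locally uniformly to the log-Laplace transform $\Lambda$ of $\nu$, and $\nu_n^{y_n}\to\nu^y$ whenever $y_n\to y$. By \eqref{eq:reduction}, along that subsequence $\BL(Q_n,\nu^{Y_n})\to0$ in probability and $Q_n\to\nu^Y$ in distribution.

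For the equivalence, it remains to show that the law of $\nu^Y$ determines $\nu$. This law determines the function $z\mapsto\E[\Lambda(z-Y)]-\E[\Lambda(-Y)]$. Convolution with a Gaussian measure is injective on continuous functions of polynomial growth, because the Fourier transform of that measure never vanishes. So $\Lambda$ is determined up to a constant, and $\Lambda(0)=0$.

Changing $S$ multiplies $\nu_n$, up to normalization, by a fixed positive continuous function. Both sequences are tight. Testing against compactly supported functions shows that one converges if and only if the other does, and that the limits are related by the same factor.

(ii) Fix $\lambda>0$ and put $n=\lceil\lambda^2/\tau^2\rceil$ and $\lambda_\tau=\tau\sqrt n$. Then $\lambda_\tau\to\lambda$ as $\tau\downarrow0$, and $q_\tau(y)=\lambda_\tau^{-2}q_{1/\sqrt n}(\lambda_\tau y)$. By \eqref{eq:compare},
$$\limsup_{\tau\downarrow0}|q_\tau(y)-\lambda^{-2}\Lambda(\lambda y)|\leq\lambda^{-2}\left(1+d\log(2+\lambda^2y^\top S^{-1}y)\right).$$
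Letting $\lambda\to\infty$ shows that both of the following limits exist and that
\begin{equation}\label{eq:q}
\lim_{\tau\downarrow0}q_\tau(y)=\lim_{\lambda\to\infty}\lambda^{-2}\Lambda(\lambda y).
\end{equation}
By (F2) and (F3), $D_\tau+\frac12\|\cdot\|_S^2$ epi-converges, and hence so does $D_\tau$.

(iii) If the dimension is $d$, then $u=0$. Whenever $u=0$, the function $D$ is the indicator of the closed tangent cone, and $A_n=n^{-1/2}I_d$ is a scaling.

If the dimension is $0$, take any scaling along a subsequence. For $z\in K$, choose $z_n\in K_n$ tending to $z$. Then $D(Mz)\leq\liminf D_{1/\sqrt n}(M_nz_n)=w^\top z<\infty$, so $Mz=0$. By Theorem~\ref{thm:scaling}(i), $\nu_n$ converges to the point mass at $0$.

If the dimension is $d-1$, we check that the coordinates $(x,h)$ define a scaling with $K=\{h\geq D(x)\}$. For $(x,h)\in K_n$, the point $t=x+hu/(\sqrt n\|u\|^2)$ satisfies $D_{1/\sqrt n}(t)=h$. So the definition of epi-convergence gives two facts. Every cluster point of a sequence $z_n\in K_n$ lies in $K$. Every point $(x,D(x))$ with $x\in\dom D$ is the limit of such a sequence. The set of these limits is closed and convex. It also contains the ray $\{0\}\times\R_+$, as one sees from the points $\theta^*+c(\theta_1-\theta^*)/n$ with $c\geq0$ and $\theta_1$ interior to $\Theta$. Hence it contains $K$. Since $K$ has non-empty interior and $h\geq0$ on $K$, Theorem~\ref{thm:scaling} applies.
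\end{proof}

\begin{remark}\label{rem:proj}
When $S=I_d$, we have $\nabla q_\tau(y)=(\pi_\Theta(\theta^*-u+\tau y)-\theta^*)/\tau$. Gradients of differentiable convex functions converge locally uniformly when the functions converge to a differentiable limit \cite[Theorem 25.7]{Roc}. So $\pi_\Theta$ is differentiable at $\theta^*-u$ if and only if $q_\tau$ converges to a quadratic form. This implies twice epi-differentiability.
\end{remark}

\begin{theorem}\label{thm:counter}
Consider the model $P_\theta=\mathcal N_d(\theta,I_d)$ with the flat prior on $\Theta$, so that $\bar\theta=\theta^*-u$.
\begin{enumerate}[(a)]
\item For each $1\leq k\leq d-2$, there are $\Theta$ and $\bar\theta$ such that $\pi_\Theta$ is differentiable at $\bar\theta$ and $\dim\dom D=k$, but $Q_n$ does not converge in distribution.
\item There are $\Theta\subseteq\R^2$ and a set of parameters $\bar\theta$ of positive measure with the following property. The map $\pi_\Theta$ is differentiable at $\bar\theta$, but no sequence of affine images of $\Pi_n$, even data-dependent ones, converges in distribution to a measure that almost surely has a density.
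\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $m=d-1-k$ and $v_\pm(h)=h^{3/4}(1\pm\frac1{10}\sin\log h)$, with $v_\pm(0)=0$. These functions are concave, since
$$h^{5/4}v_\pm''(h)\leq-\tfrac3{16}+\tfrac1{10}\left|(\tfrac34+i)(-\tfrac14+i)\right|<0.$$
Take
$$\Theta=\{(x,y,h)\in\R^k\times\R^m\times\R_+:\ \|x\|^2\leq h,\ \|y\|\leq v_+(h)\},\qquad\bar\theta=(0,0,-1).$$
Then $\theta^*=0$ and $u=(0,0,1)$. If $D_\tau(x,y,h)\leq c$, then $\|x\|^2\leq c$, $0\leq h\leq c\tau$ and $\|y\|=O(\sqrt\tau)$. Also $D_\tau(x,0,\tau\|x\|^2)=\|x\|^2$. So $D$ exists; it equals $\|x\|^2$ on $\R^k\times\{0\}$ and $\infty$ elsewhere. By (F3), $q_\tau(x,y,h)\to\|x\|^2/6$, so $\pi_\Theta$ is differentiable at $\bar\theta$.

Choose two subsequences along which $\log n$ tends to $0$ and to $\pi$ modulo $2\pi$. Along them, $A_n=\mathrm{diag}(n^{-1/2}I_k,n^{-3/4}I_m,n^{-1})$ is a scaling, with $K=\{\|x\|^2\leq h,\ \|y\|\leq v_\pm(h)\}$ respectively. The two limits of $\nu_n$ have densities on $\R^k\times\{0\}$ proportional to
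$$e^{-\|x\|^2/2}\int_{\|x\|^2}^\infty e^{-h}v_\pm(h)^m\diff h.$$
They differ because $v_+/v_-$ is not constant. Theorem~\ref{thm:epi}(i) concludes.

(b) Let $\varepsilon_j=2^{-j^2}$, and let $g_j$ be the piecewise affine interpolant of $s\mapsto s^2/2$ on the grid $\varepsilon_j\mathbb Z$. Put $g=\sum_{j\geq1}\varepsilon_jg_j$, and let $\Theta$ be the epigraph of $g^*$. Almost every $s\in\R$ has two properties. First, $\dist(s,\varepsilon_j\mathbb Z)\geq\varepsilon_j/j^2$ for large $j$, by the Borel--Cantelli lemma. Second, the fractional part of $s/\varepsilon_j$ has a limit point $\alpha\in(0,1)$, since Fatou's lemma shows that $\dist(s/\varepsilon_j,\mathbb Z)\to0$ only on a null set.

Fix such an $s$ and $\lambda>0$. The grids are nested, so $s$ lies on none of them and $g'(s)$ exists. Take $\theta^*=(g'(s),g^*(g'(s)))$, $u=\lambda(-s,1)$ and $\bar\theta=\theta^*-u$. Let $b(z)=g(s+z)-g(s)-g'(s)z$, and define $b_i$ from $g_i$ in the same way. Then $|b_i(z)-z^2/2|\leq\varepsilon_i|z|$. Moreover, for large $j$, $b_i(z)=0$ when $i<j$ and $|z|<\varepsilon_{j-1}/j^2$. This gives two epi-limits of $z\mapsto nb(\ell z)$ as $j\to\infty$.
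\begin{itemize}
\item For $\ell=2^j\varepsilon_j$ and $n=1/(\varepsilon_j\ell^2)$, the limit is $z^2/2$.
\item For $\ell=\varepsilon_j$ and $n=2^j/\varepsilon_j^3$, the limit is $\delta_{[-\alpha,1-\alpha]}$, along the subsequence that defines $\alpha$.
\end{itemize}
In both cases only the term $i=j$ contributes, and $n\ell^2\to\infty$.

Set $A_n(y,r)=(y/(n\ell),\,sy/(n\ell)+r/n)$. Then $K_n$ is the epigraph of the Legendre transform of $nb(\ell\,\cdot)$. By (F3), we obtain two scalings, both with $M=0$. The corresponding limits \eqref{eq:shape} are deterministic. Their densities are proportional to $e^{-\lambda r}$, on $\{r\geq y^2/2\}$ and on $\{r\geq\max(-\alpha y,(1-\alpha)y)\}$ respectively.

Suppose that some affine images of $\Pi_n$ converge as in the statement. By Skorokhod's representation and the convergence of types theorem \cite{Bil}, the limit is almost surely an invertible affine image of each of these two laws. This is impossible, since only one of their supports is a cone.

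Finally, the vectors $u$ used above form a set of positive measure, and $u=\pi_\Theta(\bar\theta)-\bar\theta$ is a Lipschitz function of $\bar\theta$. So the corresponding $\bar\theta$ form a set of positive measure. By Rademacher's theorem, $\pi_\Theta$ is differentiable at almost all of them.
\end{proof}

\section{Case of a generic misspecification}\label{sec:generic}

The projection $\pi_\Theta$ is differentiable almost everywhere, but Theorem~\ref{thm:counter}(a) shows that this alone does not make $Q_n$ converge. Our main result says that convergence does hold almost everywhere, with a Gaussian limit. Let $\hat\theta_n$ be a measurable minimizer of $\Phi_n$ on $\Theta$, defined arbitrarily if there is none.

\begin{theorem}\label{thm:main}
For every closed convex set $\Theta$ with non-empty interior, there is a Lebesgue null set $\mathcal Z_\Theta\subseteq\R^d$, depending only on $\Theta$, such that the following holds whenever $\theta^*-u\notin\mathcal Z_\Theta$. The map $\pi_\Theta$ has a symmetric Jacobian $0\preceq H\preceq I_d$ at $\theta^*-u$. With
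$$\Sigma=H^{1/2}\left(I_d-H+H^{1/2}SH^{1/2}\right)^{-1}H^{1/2},$$
we have $\sqrt n(\hat\theta_n-\theta^*)=-\Sigma Y_n+o_P(1)$ and
$$\BL\left(P_{\sqrt n(\theta-\hat\theta_n)|X_1,\ldots,X_n},\ \mathcal N_d(0,\Sigma)\right)\to0\quad\text{in probability.}$$
After orthogonal projection on $\ran H$, the convergence holds in total variation.
\end{theorem}

At an interior point, $H=I_d$ and $\Sigma=S^{-1}$. In the misspecified case, $H$ is singular. Theorem~\ref{thm:counter}(a) shows that the null set cannot be removed. Theorem~\ref{thm:counter}(b) shows that a finer rescaling of the remaining directions need not give a limit density, even almost everywhere.

\begin{corollary}\label{cor:ae}
Let $\Psi(\theta,\bar\theta)$ be the value of $\nabla\Phi(\theta)$ when $X_1\sim P_{\bar\theta}$. Suppose that $\Psi$ is continuously differentiable, with invertible Jacobian in $\bar\theta$. Then the conclusions of Theorem~\ref{thm:main} hold for almost every $\bar\theta$ that satisfies Assumptions~\ref{ass:hess} and~\ref{ass:L2}. In particular, in a minimal natural exponential family, they hold for every $\Theta$ and almost every $\bar\theta\in\Theta_0$.
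\end{corollary}

Both statements follow from a deterministic result. Let $F:\R^d\to\R\cup\{\infty\}$ be lower semicontinuous, with $F-\frac12\|\cdot\|^2$ convex and $\dom F$ of non-empty interior. Then $\psi=F^*$ is finite and $p=\nabla\psi$ is $1$-Lipschitz. Let $H(\xi)$ be the Jacobian of $p$. It exists almost everywhere, and it is symmetric with $0\preceq H(\xi)\preceq I_d$.

\begin{theorem}\label{thm:laplace}
For almost every $\xi\in\R^d$ the following holds. If $\theta$ has density proportional to $\exp(-(F(\theta)-\xi^\top\theta)/\tau^2)$, then $(\theta-p(\xi))/\tau$ converges in distribution to $\mathcal N_d(0,H(\xi))$ as $\tau\downarrow0$.
\end{theorem}

The difficulty lies in the directions of $\ker H(\xi)$. They collapse in the limit, but integrating over them produces a weight on the other directions. This is the weight that oscillates in Theorem~\ref{thm:counter}(a). We show that it is asymptotically constant at almost every $\xi$.

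For $s\geq0$, define the symmetrized section
$$\cM(\xi,s)=\{z:\psi(\xi+z)+\psi(\xi-z)-2\psi(\xi)\leq s\}.$$
It is symmetric and convex, and $\cM(\xi,2s)\subseteq2\cM(\xi,s)$. It is also compact: $F$ is bounded by some $c$ on some ball $B(\theta_0,r)$, so $\psi(\eta)\geq\theta_0^\top\eta+r\|\eta\|-c$. For $s>0$ and $R\geq1$, put
$$\cU_R(\xi,s)=\{\eta:\ \eta-\xi\in R\,\cM(\eta,s),\ \ \cM(\eta,s)\subseteq R\,\cM(\xi,s)\}.$$
This set is closed. Indeed, the second condition is equivalent to $\psi(\eta+z)+\psi(\eta-z)-2\psi(\eta)\geq s$ for all $z\notin R\,\cM(\xi,s)$. The following maximal inequality needs no further assumption on $\psi$.

\begin{lemma}\label{lem:max}
Let $N\subseteq\R^d$ be measurable and $\lambda>0$. The set of all $\xi$ such that $|N\cap\cU_R(\xi,s)|>\lambda|\cM(\xi,s)|$ for some $s\in(0,1]$ has outer measure at most $(3R^2)^d|N|/\lambda$.
\end{lemma}

\begin{proof}
Choose such an $s=s_\xi$ for each of these points. Go through the classes $2^{-l-1}<s_\xi\leq2^{-l}$, for $l=0,1,\ldots$. In each class, select a maximal family of sets $\cU_R(\xi,s_\xi)$ that are disjoint from each other and from those already selected. The selected sets $\cU_R(\xi_i,s_i)$ have positive measure, so there are countably many.

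Each $\cU_R(\xi,s_\xi)$ meets some selected set with $s_\xi\leq2s_i$, say at $\eta$. Then $\xi-\eta\in2R\,\cM(\eta,s_i)$ and $\eta-\xi_i\in R\,\cM(\eta,s_i)$. Hence $\xi-\xi_i\in3R\,\cM(\eta,s_i)\subseteq3R^2\cM(\xi_i,s_i)$. By disjointness, $\sum_i|\cM(\xi_i,s_i)|\leq|N|/\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:laplace}]
\emph{Step 1: the exceptional set.} The compact-valued map $\eta\mapsto\cM(\eta,0)$ has closed graph, so it is Borel for the Hausdorff metric. Apply the theorems of Lusin and Egorov in each unit cube. This gives closed sets $E_j$ with $|\R^d\setminus E_j|\leq4^{-j}$ such that $H$ exists on $E_j$, the restrictions of $H$ and $\cM(\cdot,0)$ to $E_j$ are continuous, and
\begin{equation}\label{eq:taylor}
\psi(\eta+z)=\psi(\eta)+p(\eta)^\top z+\tfrac12z^\top H(\eta)z+o(\|z\|^2)
\end{equation}
uniformly for $\eta$ in bounded subsets of $E_j$. By Lemma~\ref{lem:max} and the Borel--Cantelli lemma, almost every $\xi$ lies in $\bigcup_jE_j$ and satisfies, for each integer $R\geq1$ and all $j\geq j_0(\xi,R)$,
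\begin{equation}\label{eq:density}
|\cU_R(\xi,s)\setminus E_j|\leq2^{-j}|\cM(\xi,s)|\qquad\text{for all }s\in(0,1].
\end{equation}
Fix such a $\xi$ and write $H=H(\xi)$.

\medskip\noindent\emph{Step 2: blow-up.} Let $\tau_k\downarrow0$, with $\tau_k\leq1$. It is enough to prove the convergence along a subsequence. Put
$$F_\xi(h)=F(p(\xi)+h)-F(p(\xi))-\xi^\top h\geq\tfrac12\|h\|^2.$$
By (F4), choose $A_k$ so that $f_k=\tau_k^{-2}F_\xi\circ A_k$ satisfies $B(x_k,1)\subseteq\{f_k\leq1\}\subseteq B(0,2d)$. Let $T_k=\tau_k^2(A_k^\top)^{-1}$ and $J_k=A_k^\top/\tau_k$. Then $T_kJ_k=\tau_kI_d$ and
\begin{equation}\label{eq:gk}
g_k(\zeta):=f_k^*(\zeta)=\tau_k^{-2}\left(\psi(\xi+T_k\zeta)-\psi(\xi)-p(\xi)^\top T_k\zeta\right).
\end{equation}
The two inclusions for $\{f_k\leq1\}$ give
\begin{equation}\label{eq:gbounds}
g_k(\zeta)\geq x_k^\top\zeta+\|\zeta\|-1\ \text{ for all }\zeta,\qquad g_k\leq1\ \text{ on }B(0,1/(2d)).
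\end{equation}
The matrices $T_k$ are bounded, since $T_kB(0,1/(2d))\subseteq\cM(\xi,2)$. So are the $J_k$, since $\frac12\|J_k^\top x\|^2\leq f_k(x)\leq1$ on $B(x_k,1)$. Pass to a subsequence along which $T_k\to T$, $J_k\to J$, $f_k$ epi-converges to $f$, and $g_k$ epi-converges to $g=f^*$. Then $TJ=0$, and $f\leq1$ on a unit ball. The interior $\cO$ of $\dom g$ contains $0$, and $g_k\to g$ locally uniformly on $\cO$.

We have $(\theta-p(\xi))/\tau_k=J_k^\top x$, where $x$ has density proportional to $e^{-f_k}$. Moreover $x^\top J_kv\leq\|v\|^2+f_k(x)/2$ and $f_k(x)\geq\|x\|/(2d)-1$. So the Laplace transforms converge, by (F2) and dominated convergence. It remains to prove that
\begin{equation}\label{eq:goal}
\int e^{x^\top Jv-f(x)}\diff x=e^{v^\top Hv/2}\int e^{-f(x)}\diff x\qquad\text{for all }v\in\R^d.
\end{equation}

\medskip\noindent\emph{Step 3: almost every point of $\cO$ is good.} Call $\zeta\in\cO$ \emph{good} if, for some $j$, $\xi+T_k\zeta\in E_j$ for infinitely many $k$. Let
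$$\cM_k(\zeta)=T_k^{-1}\cM(\xi+T_k\zeta,\tau_k^2)=\{z:g_k(\zeta+z)+g_k(\zeta-z)-2g_k(\zeta)\leq1\}.$$
Fix a compact set $\mathcal K\subset\cO$ containing $0$. There are $c,C>0$ such that, for large $k$,
\begin{equation}\label{eq:round}
B(0,c)\subseteq\cM_k(\zeta)\subseteq B(0,C)\qquad\text{for all }\zeta\in\mathcal K.
\end{equation}
The first inclusion follows from locally uniform convergence. The second follows from \eqref{eq:gbounds}, which gives $g_k(\zeta+z)+g_k(\zeta-z)\geq2x_k^\top\zeta+2\|z\|-2$.

By \eqref{eq:round}, there is an integer $R$ such that $\xi+T_k\mathcal K\subseteq\cU_R(\xi,\tau_k^2)$ for large $k$. For $j\geq j_0(\xi,R)$, \eqref{eq:density} then gives
$$|\{\zeta\in\mathcal K:\xi+T_k\zeta\notin E_j\}|\leq2^{-j}|B(0,C)|.$$
By Fatou's lemma, the same bound holds for the set of points of $\mathcal K$ that are not good. Now let $j\to\infty$.

\medskip\noindent\emph{Step 4: $g$ is quadratic along $\ran J$.} By \eqref{eq:taylor} at $\xi$, $g_k(J_kv)\to\frac12v^\top Hv$. So $\ran J\subseteq\dom g$, and convexity gives $\cO+\ran J=\cO$. By locally uniform convergence, $g(Jv)=\frac12v^\top Hv$.

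Let $\zeta$ be good. Along the corresponding subsequence, $\xi+T_k\zeta\to\xi+T\zeta$ within $E_j$. By \eqref{eq:taylor} and \eqref{eq:gk}, $v\mapsto g(\zeta+Jv)$ is a polynomial of degree at most two, with Hessian $H(\xi+T\zeta)$. Since $g$ is continuous on $\cO$, this map is such a polynomial for every $\zeta\in\cO$, and its Hessian $\mathcal H(\zeta)$ is continuous in $\zeta$.

For $\alpha\in\ker T$, the identity $\mathcal H(\zeta+\alpha)=\mathcal H(\zeta)$ holds almost everywhere on $\cO\cap(\cO-\alpha)$, and therefore everywhere on that set. Taking $\zeta=0$, we find that $\mathcal H=H$ on $\cO_0=\cO\cap\ker T$. Thus
$$g(\alpha+Jv)=g(\alpha)+\ell(\alpha)^\top v+\tfrac12v^\top Hv\qquad(\alpha\in\cO_0),$$
for some map $\ell$ with $\ell(0)=0$. The left-hand side is convex in $\alpha$. Replacing $v$ by $\lambda v$ and letting $\lambda\to\pm\infty$ shows that $\ell(\cdot)^\top v$ is both convex and concave. Hence there is $m_v\in\ker T$ with
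\begin{equation}\label{eq:split}
g(\alpha+Jv)=g(\alpha)+m_v^\top\alpha+\tfrac12v^\top Hv\qquad(\alpha\in\cO_0).
\end{equation}

\medskip\noindent\emph{Step 5: $g$ is affine on segments transverse to $\ker T$.} Let $\zeta$ be good, and let $z$ satisfy $T\zeta\pm z\in T\cO$. We claim that there is $z'$ with
\begin{equation}\label{eq:ruled}
Tz'=z,\qquad g(\zeta+z')+g(\zeta-z')\leq2g(\zeta).
\end{equation}
Multiplying \eqref{eq:gk} by $\tau_k^2$ and letting $k\to\infty$ shows that $\psi$ is affine on $\xi+T\cO$. So $z\in\cM(\xi+T\zeta,0)$. By continuity of $\cM(\cdot,0)$ on $E_j$, there are points $z_k\in\cM(\xi+T_k\zeta,0)$ that tend to $z$ along a subsequence. The points $z_k'=T_k^{-1}z_k$ satisfy $g_k(\zeta+z_k')+g_k(\zeta-z_k')=2g_k(\zeta)$, so they are bounded by \eqref{eq:round}. Any limit point $z'$ satisfies \eqref{eq:ruled}, by epi-convergence.

\medskip\noindent\emph{Step 6: integration.} Write $\zeta=(\alpha,\beta)$ and $x=(a,b)$ in $\ker T\times(\ker T)^\perp$. Let $\Omega$ be the projection of $\cO$ on the second factor; it is an open convex neighborhood of $0$ there. Define
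$$\Gamma_a(\beta)=\inf_\alpha\left(g(\alpha,\beta)-a^\top\alpha\right),\qquad f_0(a)=-\Gamma_a(0).$$
Then $\Gamma_a$ is convex, the interior of its domain is $\Omega$, and $f(a,\cdot)=\Gamma_a^*$. For $\beta\in\Omega$, convexity allows us to restrict the infimum to points $(\alpha,\beta)\in\cO$. There are two cases. Either $\Gamma_a=-\infty$ on $\Omega$, and then $f(a,\cdot)=f_0(a)=\infty$, or $\Gamma_a$ is finite and continuous on $\Omega$.

In the second case, $\Gamma_a$ is affine on $\Omega$. To see this, let $\beta\pm\beta'\in\Omega$. If $(\alpha,\beta)$ is good, apply \eqref{eq:ruled} with $z=T(0,\beta')$. The second component of $z'$ is then $\beta'$, so
$$\Gamma_a(\beta+\beta')+\Gamma_a(\beta-\beta')\leq2\left(g(\alpha,\beta)-a^\top\alpha\right).$$
Good points are dense, so this holds for all $(\alpha,\beta)\in\cO$ with $\beta\pm\beta'\in\Omega$. Taking the infimum over $\alpha$ shows that the continuous convex function $\Gamma_a$ is also midpoint concave.

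Write $\Gamma_a(\beta)=-f_0(a)+b_a^\top\beta$ on $\Omega$, and let $h_\Omega$ be the support function of $\Omega$. Then $f(a,b)=f_0(a)+h_\Omega(b-b_a)$. Hence, in both cases,
\begin{equation}\label{eq:fibre}
\int e^{-f(a,b)}\diff b=\kappa\,e^{-f_0(a)},\qquad\kappa=\int e^{-h_\Omega}<\infty,
\end{equation}
and $\kappa$ does not depend on $a$. (An integral over a zero-dimensional space is an evaluation at $0$.)

Finally, $Jv\in\ker T$ and $\cO_0+Jv=\cO_0$. So \eqref{eq:split} gives
$$f_0(a)=\sup_{\alpha\in\cO_0}\left(a^\top(\alpha+Jv)-g(\alpha+Jv)\right)=a^\top Jv-\tfrac12v^\top Hv+f_0(a-m_v).$$
By \eqref{eq:fibre}, the left-hand side of \eqref{eq:goal} equals $\kappa e^{v^\top Hv/2}\int e^{-f_0(a-m_v)}\diff a$. Translating $a$ and using \eqref{eq:fibre} again proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal Z_\Theta$ be the exceptional set of Theorem~\ref{thm:laplace} for $F=\delta_\Theta+\frac12\|\cdot\|^2$. For this choice $p=\pi_\Theta$, and $p(\theta^*-u)=\theta^*$. If $S=I_d$, Theorem~\ref{thm:laplace} states that $\nu_n\to\mathcal N_d(0,H)$. For general $S$, the proof of Theorem~\ref{thm:epi}(i) shows that $\nu_n$ converges to this law reweighted by $e^{-t^\top(S-I_d)t/2}$, which is $\mathcal N_d(0,\Sigma)$. Hence $\BL(Q_n,\mathcal N_d(-\Sigma Y_n,\Sigma))\to0$ in probability.

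The projections of the measures $\nu_n^y$ on $\ran H$ have log-concave densities, by Pr\'ekopa's theorem. For such laws, weak convergence to a law with a density implies convergence in total variation \cite[Proposition 2]{CS}. By \eqref{eq:reduction} and the tightness of $(Y_n)$, the convergence above therefore holds in total variation after projection.

It remains to expand $\hat\theta_n$. By \eqref{eq:q}, $q_\tau(y)\to\frac12y^\top\Sigma y$, so $\nabla q_\tau(y)\to\Sigma y$ locally uniformly. The minimizer of $D_{1/\sqrt n}+\tilde G_n$ is therefore
$$\tilde t_n=\nabla q_{1/\sqrt n}(-Y_n)=-\Sigma Y_n+o_P(1).$$
On the sphere of radius $\varepsilon$ around $\tilde t_n$, that function exceeds its minimum by at least $\lambda_{\min}(S)\varepsilon^2/2$. By Lemma~\ref{lem:LAN}, with probability tending to one, $D_{1/\sqrt n}+G_n$ is also larger on this sphere than at its center. By convexity, its minimizers then exist and lie inside the sphere. So $\sqrt n(\hat\theta_n-\theta^*)-\tilde t_n\to0$ in probability, and recentering completes the proof.
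\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ae}]
By the implicit function theorem, the set $\{(\theta,u,\bar\theta):u=\Psi(\theta,\bar\theta)\}$ is covered by countably many graphs $\bar\theta=\chi_i(\theta,u)$, with each $\chi_i$ Lipschitz on its domain. If $\xi=\theta^*-u$, then $\bar\theta=\chi_i(\pi_\Theta(\xi),\pi_\Theta(\xi)-\xi)$ for some $i$. The exceptional parameters thus lie in countably many Lipschitz images of subsets of $\mathcal Z_\Theta$, and these are null sets.

In a minimal exponential family with log-partition function $A$, we have $\Psi(\theta,\bar\theta)=\nabla A(\theta)-\nabla A(\bar\theta)$, and $\nabla^2A$ is positive definite. The function $\Phi$ is coercive and the sufficient statistic is square integrable, so both assumptions hold for every $\bar\theta$.
\end{proof}

\section{Conclusion}

For a concave log-likelihood, the approximation of the posterior by that of a Gaussian shift experiment requires no regularity of the log-concave prior or of its support. The existence of a limit is a separate geometric question. At a given parameter, it can fail even when the projection is differentiable, because the posterior also depends on volumes at scales smaller than $n^{-1/2}$. At scale $n^{-1/2}$, this effect disappears almost everywhere, for every convex support.

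Our limit theorems assume a prior density that is continuous and positive at $\theta^*$. For priors that vanish there, we have proved the approximation of Theorem~\ref{thm:general} but have not classified the possible limits.

\appendix

\section{On the moment assumption}\label{app:moment}

The following well-specified model satisfies Assumption~\ref{ass:hess} and $\E\|U_1\|^2<\infty$, but the conclusion of \cite[Theorem 2]{B26} fails for it.

Let $\mu$ be the law of $(Z,W)$, where $Z\sim\mathcal N(0,1)$ and $W$ is independent of $Z$, with $P(W>w)=w^{-2}$ for $w\geq1$. Put $b=\int_0^\infty e^{-r}(1+r)^{-2}\diff r\in(0,1)$. On $\Theta_0=(-\frac12,\frac12)$, define
$$\phi((z,w),\theta)=-3\theta z+\tfrac92\theta^2+(|\theta|w-1)_++\log(1-b\theta^2).$$
This is convex in $\theta$, since the second derivative of the last term exceeds $-9$. Direct integration gives $\E[e^{-(|\theta|W-1)_+}]=1-b\theta^2$ and $\E[(|\theta|W-1)_+]=\theta^2$. So each $e^{-\phi(\cdot,\theta)}$ is a probability density with respect to $\mu$.

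Take $\bar\theta=0$ and the uniform prior on $[-\frac14,\frac14]$. Then $\Phi(\theta)=\frac{11}2\theta^2+\log(1-b\theta^2)$, $S=11-2b$ and $U_i=-3Z_i$. The event $\{\max_{i\leq n}W_i\leq\sqrt n,\ |Y_n|\leq1\}$ has a positive limiting probability. On this event, the density of $Q_n$ divided by that of $\mathcal N(-Y_n/S,1/S)$ is proportional to $e^{t^2+o(1)}$, uniformly on $[-1,1]$. The Gaussian density is bounded below on that interval. Hence the total variation distance does not tend to $0$ in probability.

When $V=\delta_\Theta$, we use Assumption~\ref{ass:L2} only through the square integrability of $U_1$ and the expansion of Lemma~\ref{lem:LAN} at $\theta_n=\theta^*$. The proofs in \cite{B26} rely on these two facts as well.

\section{Intermediate lemmas}

\begin{lemma}\label{lem:LAN}
Almost surely, $\phi(X_1,\cdot)$ is differentiable at $\theta^*$. Its gradient $U_1$ is square integrable, with mean $u$. For any deterministic sequence $\theta_n\to\theta^*$ and any $R>0$, the functions defined in \eqref{eq:G} satisfy $\sup_{B(0,R)}|G_n-\tilde G_n|\to0$ in probability.
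\end{lemma}

\begin{proof}
This is the argument of \cite{Nie,HP}, with a moving center. On a small cube centered at $\theta^*$, convexity bounds $|\phi(X_1,\cdot)-\phi(X_1,\theta^*)|$ by its largest value at a vertex. So $\phi(X_1,\cdot)$ is Lipschitz on a smaller cube, with a square integrable constant.

By dominated convergence, the one-sided partial derivatives of $\phi(X_1,\cdot)$ at $\theta^*$ have the partial derivatives of $\Phi$ as their means. The right derivatives dominate the left ones, so they agree almost surely. For a convex function, this implies differentiability at $\theta^*$, and subgradients at nearby points tend to $U_1$ \cite[Theorems 25.2, 24.5]{Roc}. Therefore, for fixed $t$,
$$r_{n,i}=\sqrt n\left(\phi(X_i,\theta_n+t/\sqrt n)-\phi(X_i,\theta_n)\right)-U_i^\top t$$
tends to $0$ almost surely, and in $L^2$ by domination. By Taylor's formula for $\Phi$,
$$G_n(t)-\tilde G_n(t)=\frac1{\sqrt n}\sum_{i=1}^n(r_{n,i}-\E r_{n,i})+o(1),$$
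and the first term has variance at most $\E r_{n,1}^2\to0$. So the convex functions $G_n(t)-Y_n^\top t$ converge pointwise in probability to $\frac12\|t\|_S^2$. By the convexity lemma \cite{Pol}, this convergence is uniform on compact sets.
\end{proof}

\begin{lemma}\label{lem:tail}
Let $W\in\cC$ have a domain with non-empty interior. Let $G:\R^d\to\R\cup\{\infty\}$ be convex, with $G(0)=0$, $G\leq a$ on $B(0,1)$, and $G\geq R$ on the sphere of radius $R\geq1$. Then $e^{-W-G}$ is integrable, and the probability measure proportional to it gives mass at most $e^a\int_R^\infty s^de^{-s}\diff s$ to the complement of $B(0,R)$.
\end{lemma}

\begin{proof}
Let $m(s)=\int_{B(0,s)}e^{-W}>0$. For $s\geq1$ we have $W(st)\geq W(t)$, so $m(s)\leq s^dm(1)$. By convexity, $G$ is bounded below on $B(0,R)$, and $G(t)\geq\|t\|$ outside this ball. Hence
$$\int_{\|t\|>R}e^{-W-G}\leq\int_R^\infty e^{-s}m(s)\diff s\leq m(1)\int_R^\infty s^de^{-s}\diff s.$$
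On the other hand, $\int e^{-W-G}\geq e^{-a}m(1)$.
\end{proof}

\begin{lemma}\label{lem:laplace}
Let $W\in\cC$ have a domain with non-empty interior, and put $f=W+\frac12\|\cdot\|_S^2$. Let $\Lambda$ be the log-Laplace transform of the law proportional to $e^{-f}$. Then $0\leq f^*(y)\leq\frac12y^\top S^{-1}y$ and
$$|\Lambda(y)-f^*(y)|\leq1+d\log(2+y^\top S^{-1}y).$$
\end{lemma}

\begin{proof}
A linear change of variables reduces to $S=I_d$. The bounds on $f^*$ follow from $f(0)=0$ and $f\geq\frac12\|\cdot\|^2$. Put $f_y(t)=f(t)-y^\top t+f^*(y)$, so that
$$\Lambda(y)-f^*(y)=\log\int e^{-f_y}-\log\int e^{-f}.$$
The function $f_y$ has minimum $0$, attained at some $t_y$, and $f_y\leq2f+\|y\|^2$. With $\lambda=2+\|y\|^2$, this gives $f_y/\lambda\leq f+1$. By convexity, $f_y(t_y+\lambda t)\geq\lambda f_y(t_y+t)$. Therefore
$$\int e^{-f}\leq e\int e^{-f_y/\lambda}\leq e\lambda^d\int e^{-f_y}.$$
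Applying this inequality to $f_y(t_y+\cdot)$ and $-y$, in place of $f$ and $y$, exchanges the two integrals.
\end{proof}

\end{document}
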